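# Exact fractional decomposition thresholds for long tight cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The tight cycle $C_\ell^k$ has $\ell$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. A *fractional $C_\ell^k$-decomposition* of a $k$-graph is a nonnegative weighting of its copies of $C_\ell^k$ that gives every edge total weight 1. Let $\delta^*_{k,\ell}$ be the least $\delta$ such that, for every $\mu>0$, all sufficiently large $n$-vertex $k$-graphs with minimum codegree at least $(\delta+\mu)n$ have one.

**Previous results.** Joos and Kühn [JK] proved
$$\delta^*_{k,\ell}\le \tfrac12+O(\ell^{-1/(4k!)})$$
and asked for the correct dependence on $\ell$.

For graphs and odd $\ell$ this is settled. Bryant, Dukes, Horsley, Maenhaut and Montgomery [B+] obtained the upper bound $\frac12+\frac1{2\ell-4}$. The exact value $\frac{\ell}{2\ell-2}$ is due to Delcourt and Postle [DP] for $\ell=3$ and to Granet and Horsley [GH] for $\ell\ge73$. The remaining cases are due to Hou, Hu and Wang [HHW] and, independently, Granet, Horsley and Santrio [GHS].

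For $k\ge3$, the upper bound of [JK] is, to my knowledge, still the best, and no exact value with $k\nmid\ell$ was known. For such $\ell$, Lo, Piga and Sanhueza-Matamala [LPS, Proposition 2.1] proved lower bounds $\frac12+\frac{c}{\ell-1}$ with $\frac14\le c\le\frac12$.

**New results.** Throughout, $k\ge3$. The first theorem gives the correct order of magnitude.

**Theorem 1.** For all $\ell>k$ we have $\delta^*_{k,\ell}\le\frac12+\frac{k^2}{\ell}$. Hence $\delta^*_{k,\ell}=\frac12+\Theta_k(1/\ell)$ when $k\nmid\ell$.

The second gives a bound that is attained in every even uniformity.

**Theorem 2.** Let $\ell$ be sufficiently large in terms of $k$, with $k\nmid\ell$, and put $d=\gcd(k,\ell)$. Then
$$\delta^*_{k,\ell}\le\frac12+\frac{k-d}{2(\ell-k+d)}.$$
If $k$ is even and $\ell\equiv k/2\pmod k$, then equality holds, so $\delta^*_{k,\ell}=\frac{\ell}{2\ell-k}$. If $\ell\equiv1\pmod k$, then $\delta^*_{k,\ell}\le\frac{\ell}{2\ell-k}$.

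The third settles uniformities 3 and 4 for all long cycles with $k\nmid\ell$.

**Theorem 3.** For all sufficiently large $\ell$,
$$\delta^*_{3,\ell}=\frac12+\begin{cases}\frac3{5\ell-8}&\ell\equiv1\pmod3,\\[3pt] \frac3{7\ell-8}&\ell\equiv2\pmod3,\end{cases}
\qquad
\delta^*_{4,\ell}=\frac12+\begin{cases}\frac1{\ell-2}&\ell\equiv1,2\pmod4,\\[3pt] \frac3{4(\ell-2)}&\ell\equiv3\pmod4.\end{cases}$$

Corollary 2.3 in the arXiv version of [LPS] prints $c=(1-2^{-k})/2$ for odd $k$ coprime to $\ell$. Its proof gives $c=(1-2^{1-k})/2$, which is consistent with Theorem 3.

**Ideas from elsewhere.** The lower bounds use the parity constructions of [JK, LPS] with a finer count. Using closed walks that repeat one edge many times extends the weighted triangles of [B+]. Transposing vertices through a common neighbour comes from [HLS], and viewing tight walks as successive replacements from [S]. A stability approach for graphs appears in [GH].

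## 2. Lower bounds

Split $n$ vertices into halves $A,B$. The *level* of a set or tuple is its number of entries in $B$. Take all $k$-sets whose level has one fixed parity, and each other $k$-set independently with probability $p$. With high probability the minimum codegree is $(\frac{1+p}2-o(1))n$, and the size of level $t$ is asymptotically proportional to $\binom kt$ or $p\binom kt$, respectively.

Let $n_t$ count the level-$t$ edges of a given $\ell$-cycle. Levels of consecutive edges differ by at most 1, and $\sum_t tn_t\equiv0\pmod k$. In each case below we find an inequality valid for every cycle and sum it over a fractional decomposition. The odd levels are the complete ones, except in the last case.

* **$\ell\equiv k/2\pmod k$.** Cut the cycle into $2\ell/k$ blocks of length $k/2$. The unions of two consecutive blocks form an odd number of edges with even total level, so one of them has even level. The $k/2$ ways of cutting give distinct edges. Thus $n_{\rm odd}\le\frac{2\ell-k}k n_{\rm even}$, and $p\ge\frac k{2\ell-k}$.
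* **$k=3$.** If $n_1>0$, then either $n_2\ge2$, or $n_3=0$ and $n_0-n_2\equiv\ell\pmod 3$. For $\ell\equiv1$ this gives $n_1\le(\ell-1)n_0+\frac{\ell-2}2n_2$, so $p\ge\frac6{5\ell-8}$. For $\ell\equiv2$ it gives $n_1\le\frac{\ell-2}2n_0+(\ell-1)n_2$, so $p\ge\frac6{7\ell-8}$.
* **$k=4$, $\ell\equiv1$.** If $n_0=n_4=0$, then $n_2$ is odd. In that case $n_2\ne1$, since otherwise the total level is $\ell+1$ or $3\ell-1$. Thus $n_1+n_3\le(\ell-1)(n_0+n_4)+\frac{\ell-3}3n_2$, and $p\ge\frac2{\ell-2}$.
* **$k=4$, $\ell\equiv3$, even levels complete.** If $n_2>0$, then $n_1+n_3$ is positive and even. Thus $n_2\le\frac{\ell-2}2(n_1+n_3)$, and $p\ge\frac3{2(\ell-2)}$.

This proves the lower bounds in Theorems 2 and 3.

## 3. From cycles to closed walks

For a finite set $V$, the notation $|X|$ for $X\subseteq V^r$, and all integrals and densities, refer to the uniform probability measure on $V^r$.

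A *relation* is a set $H\subseteq V^k$ invariant under permuting coordinates. Its members are *edges*. Repeated entries are allowed, and entries are always distinguished by position. A *face* is a tuple $S\in V^{k-1}$. Put $N(S)=\{v:Sv\in H\}$ and $\delta(H)=\min_S|N(S)|$. Write $e^p$ for $e$ with coordinate $p$ deleted, and $e-z$ for $e$ with the entry $z$ deleted.

A *closed $\ell$-walk* $W$ is a cyclic sequence of $\ell$ vertices in which every *window* of $k$ consecutive vertices is an edge. For a symmetric function $w$ on $H$, let $w(W)$ be its sum over the windows. The *load* of a measure $\nu$ on walks is the symmetric function $g$ on $H$ satisfying $\int gw=\sum_W\nu(W)w(W)$ for all symmetric $w$. We call $H$ *$\ell$-decomposable* if some measure on closed $\ell$-walks has load identically 1.

**Lemma 4.** Let $\ell\ge k^2$ and $\delta\ge1/2$. If every relation with $\delta(H)\ge\delta$ is $\ell$-decomposable, then $\delta^*_{k,\ell}\le\delta$.

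*Proof.* Fix $\mu>0$, and let $G$ be a $k$-graph with minimum codegree at least $(\delta+\mu)n$, where $n\to\infty$. All estimates are uniform in $G$.

*Step 1: some fractional packing of $\ell$-cycles has leftover $\xi:E(G)\to[0,1]$ with $\sum\xi=o(n^k)$.*

By duality, we must show that $\sum w\ge e(G)/\ell-o(n^k)$ whenever $w:E(G)\to[0,1]$ gives every $\ell$-cycle weight at least 1. Fix a large $m$ and round $w$ up to multiples of $1/m$. For a random $m$-set $U$, let $H\subseteq U^k$ consist of the orderings of edges of $G[U]$ and all tuples with a repeated entry. Give the latter weight 1. By Chernoff's bound, $\delta(H)\ge\delta$ with probability tending to 1 as $m\to\infty$.

With probability $1-o(1)$, every closed $\ell$-walk in $H$ has weight at least 1. Otherwise some fixed weighted $k$-graph carrying a lighter closed walk has a positive density of weight-preserving embeddings in $G$. By Erdős's theorem [E], a subset of $[n]^r$ of positive density contains a product of $r$ sets of size $\ell$. So $G$ contains a blow-up of this weighted $k$-graph. The walk lifts there to a cycle of weight less than 1, a contradiction.

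When both events hold, decomposability gives $\int_Hw\ge|H|/\ell$. Take expectations, let $n\to\infty$, and then let $m\to\infty$.

*Step 2: some weighting of $\ell$-cycles gives every edge $e$ weight $\xi(e)+o(1)$.*

By [JK, Lemma 2.3], any two ordered edges of $G$ are joined by $\Omega(n^{(k-1)^2})$ tight walks with $(k-1)^2$ inner vertices. Since $\ell\ge k^2$, a tight path on $r$ vertices, $k\le r\le2k-1$, therefore extends to $\Omega(n^{\ell-r})$ cycles: extend it greedily and then connect its ends. We will give such paths weights $O(n^{k-r})$ and divide each weight equally among the extensions. Every cycle then has weight $O(n^{k-\ell})$.

Choose $\beta_0,\dots,\beta_k\to0$ with $\sum\xi<\beta_0n^k$ and $\beta_{r-1}=o(\beta_r)$. A *root* is an inclusion-minimal set $X$, say of size $r$, with $\sum_{e\supseteq X}\xi(e)\ge\beta_rn^{k-r}$. By minimality, each $(r-1)$-set lies in $o(n)$ roots of size $r$. Consequently, if our cycles have a root in prescribed positions, then windows omitting one of these positions contribute $o(1)$ to any given edge. To see this, count the cycles by choosing the omitted vertex last.

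An edge containing no root has $\xi(e)=o(1)$. If $e$ contains a root but no singleton root, order it with its first and last vertices in that root, and give this path weight $\xi(e)$. No other window contains the whole root.

For a singleton root $z$ and an edge $Sz$, put $b(S)=(\xi(Sz)+\gamma)/q$. Here $q$ is the number of singleton roots in $Sz$, and $\gamma>0$ is fixed. Put $b(S)=0$ for nonedges. For $(k-2)$-sets $T\not\ni z$ put $b(T)=\sum_vb(Tv)=\Theta(n)$. Give each tight walk $v_1\dots v_{2k-2}$ in the link of $z$ the weight
$$\frac1{k!}\,\frac{\prod_{i=1}^kb(v_i\dots v_{i+k-2})}{\prod_{i=2}^kb(v_i\dots v_{i+k-3})}=O(n^{1-k}).$$
Summing out vertices from the two ends shows that each of its $k$ windows has marginal $b/k!$. Discard walks with repeated vertices and insert $z$ in the middle. The resulting paths give $Sz$ weight $b(S)+O(1/n)$. Letting $\gamma\to0$ slowly completes Step 2.

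*Step 3: exactness.* Suppose $G$ has minimum codegree at least $(\delta+3\mu)n$ and no fractional decomposition. Farkas' lemma gives an edge weighting $w$ with nonnegative sum on every $\ell$-cycle, such that $\sum w<0$ and $\sum|w|=1$.

Form $G'$ by deleting each positive edge independently with probability $\mu$. With high probability Steps 1 and 2 apply to $G'$. Then some weighting of its cycles gives all its edges weight $1+o(1)$, and so $w(G')\ge-o(1)$. But $\mathbb E\,w(G')\le-\mu/2$, a contradiction. ∎

## 4. Tours and the proof of Theorem 1

Index coordinates by $\mathbb Z_k$ and put $(\rho e)(p)=e(p-\ell)$. A *move at $p$* replaces entry $p$ of an edge, possibly by itself, to give an edge. A *tour* is a sequence of moves from an edge $e$ to $\rho e$.

A tour gives a closed walk as follows. At time $t$, perform the next move if it is at coordinate $t\bmod k$, and in any case write down that entry of the current edge. Each window written is an ordering of the current edge. Since the tour ends at $\rho e$, the sequence closes up with length congruent to $\ell$ modulo $k$.

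An edge entered by a move at $p$ and left by a move at $q$ is *held* for $[q-p]$ steps, where $[x]\in\{1,\dots,k\}$ represents $x$ modulo $k$. Any holding time may be increased by a multiple of $k$. Thus a short tour can be *padded* to length $\ell$ at any of its edges.

If $e$ has entries $u,v$ at coordinates $p,q$ and $z\in N(e^p)\cap N(e^q)$, then the *swap*
$$(u,v)\to(z,v)\to(z,u)\to(v,u)$$
transposes these entries. Its two middle edges are held for $k$ steps in total.

Suppose that every edge $e$ is the *host* of a random closed $\ell$-walk $W_e$, at least $\ell-L>0$ of whose windows are orderings of $e$. For symmetric $\lambda\ge0$, let $T\lambda$ be the load of the measure $\int\lambda(e)\,\mathrm{Law}(W_e)\,de$. Then $T\lambda\ge(\ell-L)\lambda$. Apply Brouwer's fixed point theorem to $\lambda\mapsto\max\{0,\lambda+\frac{1-T\lambda}{\ell-L}\}$. This gives a symmetric $\lambda$ with
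$$0\le\lambda\le\frac1{\ell-L},\qquad T\lambda\ge1,\qquad T\lambda(e)=1\text{ whenever }\lambda(e)>0.\tag{1}$$
To prove decomposability, it remains only to check that $T\lambda\le1$ wherever $\lambda=0$.

*Proof of Theorem 1.* We may assume $\ell\ge2k^2$. Let $\delta(H)\ge\frac12+\varepsilon$ with $\varepsilon=k^2/\ell$. Form $W_e$ by realising $\rho$ with at most $k-1$ swaps, choosing each $z$ uniformly, and padding at $e$. We may take $L=k^2$.

Each $z$ is chosen from a set of measure at least $2\varepsilon$. So each middle edge has density at most $1/(2\varepsilon(\ell-k^2))$. Wherever $\lambda=0$, we get $T\lambda\le k^2/(2\varepsilon(\ell-k^2))\le1$. Now apply Lemma 4. ∎

## 5. The structure of a counterexample

By Lemma 4, it remains to prove that for large $\ell$ every relation with $\delta(H)\ge\frac12+\varepsilon$ is $\ell$-decomposable in the following cases. (For $k=3$, Theorem 2 follows from Theorem 3.)

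| Case | $k$ | $\ell\bmod k$ | $\varepsilon$ |
|---|---|---|---|
| A | $\ge4$ | nonzero | $h/(2\ell-2h)$, where $h=k-d$ |
| B | $\ge4$ | 1 | $k/(4\ell-2k)$ |
| C | 3 | 1 | $3/(5\ell-8)$ |
| D | 3 | 2 | $3/(7\ell-8)$ |
| E | 4 | 3 | $3/(4\ell-8)$ |

Suppose there is a sequence of counterexamples $H$ with $\ell\to\infty$ in a fixed residue class. From now on, asymptotic notation refers to this sequence.

The plan is to show that every edge either has cheap tours or leads to a nearly complete level of a parity-like structure. Tours from such a level must pass through the sparse levels next to it, and we bound the load on those levels exactly.

### Isolated levels

Given partitions $V=A\cup B$, let $H_t$ be the set of edges of level $t$. A *box* is a product of $k$ sets, each equal to $A$ or $B$. Call $i\in\{1,\dots,k-1\}$ *isolated* if $|A|\to\frac12$ and $|H_{i-1}|+|H_{i+1}|\to0$. The codegree condition then gives $|N(S)\triangle A|=o(1)$ for almost all faces $S$ of level $i$. In particular, almost all tuples of level $i$ are edges.

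A partition with an isolated level is unique up to measure $o(1)$ and exchanging the sides. Indeed, let $i,i'$ be isolated for $(A,B)$ and $(A',B')$. Suppose that all four intersections of sides have measure bounded away from zero along a subsequence. Then a positive measure of faces have levels $i$ and $i'$, respectively. This forces $|A\triangle A'|=o(1)$, a contradiction. So one intersection has measure $o(1)$, and balance gives the claim.

If no subsequence has a partition with an isolated level, take the sets $I,J,F,K$ below to be empty. Only Lemma 6 and Section 9 are then needed. Otherwise pass to such a subsequence, on which all $|H_t|$ converge. Let $I$ be the set of isolated levels, and put
$$J=\{i\in I:k\nmid i\ell\},\qquad \sigma=|A|-\tfrac12.$$
The levels $i\pm1$ with $i\in I$, and their edges, are *sparse*. By the codegree condition, no two sparse levels are consecutive.

The *parity case* is the case in which the sparse levels are all the levels of one parity. In this case we may assume that
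$$|\{S:Sz\text{ is a non-sparse edge}\}|\ge1/5\quad\text{for every vertex }z.\tag{2}$$
Indeed, the vertices for which this measure is below $1/4$ have measure $o(1)$, and moving all of them to the other side achieves (2).

### Typical faces and connections

Put $\eta_r=\eta^{3^{k-r}}$, where $\eta\to0$ so slowly that $\varepsilon$, $\sigma$ and the measure of the sparse edges are all $o(\eta_0^2)$. An $r$-tuple with $r<k$ is *heavy* if more than an $\eta_r$-fraction of its extensions to $k$-tuples are sparse edges. It is *typical* if none of its subtuples, including itself, is heavy.

Let $\theta$ be the measure of the atypical faces. Markov's inequality gives $\theta=o(\eta_0)$. Since $\eta_r/\eta_{r+1}=\eta_{r+1}^2$, it also gives, for $r\le k-2$:
$$\text{a random extension of a typical $r$-tuple to a face is atypical with probability }O(\eta_{r+1}^2).\tag{3}$$

Let $F$ be the set of sparse edges all of whose faces are typical, and put $F_t=F\cap H_t$. For $i\in I$, let $K_i$ be the set of edges in $H_i$ all of whose faces are typical, and put $K=\bigcup_i K_i$.

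A *port* is a typical face one of whose two extension levels is sparse. Its *main side* is the side giving the non-sparse level. By the codegree condition, its neighbourhood contains all but $o(1)$ of its main side. A port placed in $k-1$ coordinates determines a box, by filling the *free* coordinate with its main side.

**Lemma 5 (connections).** Let $S,S'$ be placed ports with the same box. There is a random sequence of at most $2k$ moves from any edge containing $S$ to any edge containing $S'$. It starts and ends at the respective free coordinates, and its intermediate edges lie in the box. If $(S,S')$ is drawn from a measure whose marginals have density at most $D$, then the intermediate edges have load $O(D)$.

*Proof.* Choose a uniform tuple $y$ in the box. Overwrite the entries of the first edge by those of $y$, starting with the free coordinate $p$. For each resulting tuple $e$, the face $e^p$ has the level of $S$ and, by (3), is typical with high probability. Since $y(p)$ is independent of this face, $e\in H$ with high probability.

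Do the same for $S'$, reverse that sequence, and condition on success. Each intermediate edge consists of entries of one port and entries of $y$, which gives the load bound. ∎

### A dichotomy

Put $H'=H\setminus F$, so that $\delta(H')\ge\frac12-o(1)$. In this subsection neighbourhoods are taken in $H'$. Call $e\in H'$ *$\gamma$-flexible* if the pairs $pq$ with $|N(e^p)\cap N(e^q)|\ge\gamma$ form a connected graph on $\mathbb Z_k$.

The *exploration* from $e$ makes moves at $1,\dots,k,1,\dots,k$, choosing each new entry uniformly from the relevant neighbourhood. Each such move preserves the uniform measure on $H'$.

**Lemma 6.** There is a constant $\gamma>0$ such that, for large $\ell$ and every $e\in H'$, the exploration from $e$ visits $K$ or a $\gamma$-flexible edge with probability at least $\gamma$.

*Proof.* Otherwise, along a subsequence, there are counterexamples $e$ with $\gamma\to0$.

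The coordinates of a non-flexible edge split into two nonempty classes with almost disjoint neighbourhoods across the split. So there is an asymptotically balanced partition $(A',B')$ such that every face neighbourhood of that edge is $o(1)$-close to a side, and both sides occur. Consecutive edges share a face. Hence, with high probability, the partition obtained from $e$ serves for all edges visited.

From step $k$ onwards the current edge has bounded density. The edges $f$ for which some $N(f^p)$ is $o(1)$-close to the side not containing $f(p)$ have measure $o(1)$. So with high probability all edges from step $k$ onwards are *aligned*: each $N(f^p)$ is $o(1)$-close to the side of $f(p)$, and both sides occur.

Up to total variation $o(1)$, each of the last $k$ moves therefore resamples an entry uniformly within its side. Thus the final distribution is $o(1)$-close to a mixture of uniform distributions on boxes. Some box has weight at least $2^{-k}$, and almost all its tuples are aligned edges outside $K$.

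Alignment and $|F|=o(1)$ show that, along a subsequence, the level of this box is isolated for $(A',B')$. By uniqueness of the partition and convergence of the $|H_t|$, it corresponds to a member of $I$. So almost all of the box lies in $K$, a contradiction. ∎

## 6. Gadgets

Let $i\in J$. A *gadget* for $i$ is a bounded sequence of edges linked by moves. Its first edge contains a placed *entry port* with some box $\Pi$ of level $i$, and its last edge contains a placed *exit port* with box $\rho\Pi$. It is entered and left by moves at the free coordinates of these ports. This determines its holding times, and hence the load of a measure on gadgets.

Let $j=j_i\in\{1,\dots,k-1\}$ be the residue of $i\ell$ modulo $k$, and let $i'>0$ be the residue of $i$ modulo $k/d$. Take as the $B$-coordinates of $\Pi$ the progression $0,\ell,\dots,(i'-1)\ell$, together with enough other cosets of $\langle\ell\rangle\le\mathbb Z_k$. Then $\rho\Pi$ arises from $\Pi$ by changing coordinate $0$ from $B$ to $A$ and coordinate $j$ from $A$ to $B$.

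**Direct gadgets.** Order $f\in F_{i\pm1}$ to agree with $\Pi$ outside $\{0,j\}$. If $f\in F_{i-1}$, enter at $0$ and leave at $j$, holding $f$ for $j$ steps. If $f\in F_{i+1}$, enter at $j$ and leave at $0$, holding it for $k-j$ steps. This construction needs only the two faces used to be typical.

**Wedges.** A *wedge* for $i$ is a tuple $(R,a,b,z)\in V^{k-2}\times A\times B\times V$ such that $Ra,Rb$ are typical, $z\in N(Ra)\cap N(Rb)$, and $R$ has level $i-2$, $i-1$ or $i$. Its *kind* is $-$, $0$ or $+$, respectively. Kind $-$ requires $i\ge2$, and kind $+$ requires $i\le k-2$.

Both $Ra$ and $Rb$ are ports, and exactly one of $Raz,Rbz$ is sparse. We write $Ruz$ for the sparse edge and call the other edge, $Rvz$, the *companion*. The wedge is *exceptional* if its sparse edge is not in $F$.

A *passage* puts $z$ at a coordinate $p$, changes another coordinate $q$ from $a$ to $b$ or conversely, and leaves by a move at $p$. The other coordinates carry $R$ in any order. Its two edges are held for $[q-p]$ and $[p-q]$ steps, and the box changes exactly at $p$ and $q$. Each wedge has a *standard gadget*:

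* **Kind 0.** Use the passage from $Ra$ to $Rb$ with $(p,q)=(0,j)$. It holds $Raz$ for $j$ steps and $Rbz$ for $k-j$ steps.
* **Kind $+$.** Choose an $A$-coordinate $s\ne j$ of $\Pi$. One passage changes $\{s,j\}$ to $B$. After a connection, a second changes $\{0,s\}$ to $A$.
* **Kind $-$.** Choose a $B$-coordinate $s\ne0$. One passage changes $\{0,s\}$ to $A$. After a connection, a second changes $\{s,j\}$ to $B$.

In a passage of kind $\pm$, either of the two coordinates can carry $z$. So the sparse edge can be held for the length of either arc of $\mathbb Z_k$ between them. In the standard gadget we choose two arcs that together form the arc between $0$ and $j$ through $s$. The sparse edge is then held for $j$ or $k-j$ steps in total, and the companion for $2k$ minus that number.

**The measures $\nu_i$.** We will choose constant *rates* $r_i^0>0$ and $r_i^\pm\ge0$, and a small constant $\beta>0$. Put
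$$x_i=(k-i+1)\big((k-i)r_i^0+2(i-1)r_i^-\big),\qquad y_i=(i+1)\big(ir_i^0+2(k-i-1)r_i^+\big).\tag{4}$$
These are the sums of the rates over all ordered pairs $(z,u)$ of entries in a tuple of level $i-1$ or $i+1$, respectively. For $i\notin J$ put $x_i=y_i=0$.

The measure $\nu_i$ consists of:

* direct gadgets, with density $x_i$ on $F_{i-1}$ and $y_i$ on $F_{i+1}$;
* gadgets for the exceptional wedges of each kind $*$, with density $2k(k-1)(r_i^*+\beta)$ on these wedges in $V^{k+1}$.

Wedge gadgets are standard unless specified otherwise in Section 7.

A typical face has $o(1)$ sparse extensions. Hence all ports in these gadgets have density $o(1)$, and by Lemma 5 their internal connections have load $o(1)$. The load of $\sum_i\nu_i$ on $F_t$ is exactly
$$\Lambda_t=j_{t+1}x_{t+1}+(k-j_{t-1})y_{t-1}.$$

**The pair rule.** Up to $O(\beta)+o(1)$, the load from wedges on an edge is at most the sum of *rate × holding time* over the following ordered pairs of its entries:

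* for a sparse edge $f\notin F$, the pairs $(z,u)$ with $f-z$ typical;
* for a companion $g$, the pairs $(z,v)$ with $g-z$ typical and $g-v$ atypical.

Indeed, symmetrising cancels the factor $k(k-1)$. The remaining vertex of the wedge ranges over one side, which cancels the factor 2. If $g-v$ is typical, then $u$ ranges over a set of measure $o(1)$.

In particular, a companion of level $t$ has at most $t(k-t)$ contributing pairs of kind 0. Among any $m$ of its entries there are at most $\lfloor m^2/4\rfloor$ contributing pairs.

## 7. Choosing the rates

A *run* is a maximal subset of $J$ of the form $\{i,i+2,\dots\}$. Put $b_t=2^{-k}\binom kt$ and $\omega_t=b_t(x_{t+1}+y_{t-1})$.

**Lemma 7.** The rates, the wedge gadgets and $\beta$ can be chosen so that:

* **(R1)** $\Lambda_t\le1$ for all $t$.
* **(R2)** The load of $\sum_i\nu_i$ outside $F$ is at most $1-\Omega(1)$.
* **(R3)** $2\varepsilon\big(b_{i-1}x_i(\ell-j_i)+b_{i+1}y_i(\ell-k+j_i)\big)\ge b_i$ for all $i\in J$.
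* **(R4)** Either every run is adjacent to a level $0<t<k$ with $\Lambda_t<1$, or we are in the parity case with $I=J$ and $|\omega_0-\omega_k|<\sum_{0<t<k}\omega_t$.

*Proof.* It suffices to check (R2) with $\beta=0$, ignoring $o(1)$ terms.

**Case A.** For $i\le k/2$ take
$$r_i^0=\frac1{kh(k-i)},\qquad r_i^+=\frac{k-2i}{2kh(k-i)(k-i-1)},\qquad r_i^-=0.$$
For $i>k/2$ use the rates of $k-i$ with the signs exchanged. Then $x_i=\frac{k-i+1}{kh}$ and $y_i=\frac{i+1}{kh}$, so $b_{i-1}x_i+b_{i+1}y_i=b_i/h$. Since $d\le j_i\le k-d$, every sparse edge is held for at most $h$ steps. This gives (R3).

At a sparse level $t$, both $\Lambda_t$ and the sum over all pairs in the pair rule are at most
$$h(x_{t+1}+y_{t-1})\le\frac{k-t}k+\frac tk=1.$$
If $0<t<k$ and one of $t\pm1$ is outside $J$, the inequality is strict. This gives (R1). It also gives the first alternative of (R4), unless $k$ is even and $J=\{1,3,\dots,k-1\}$. In that case $\omega_0=\omega_k$, and the second alternative holds.

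When the displayed inequality is an equality, every entry is the first member of a pair of kind 0. An edge outside $F$ loses all pairs starting at one of its entries. This proves (R2) for sparse edges.

For companions, consider the gadgets of a level $i\le k/2$; the other levels are symmetric. A companion is held for at most $h$ steps in kind 0, and for at most $2k-d\le3h$ steps in kind $+$. Since $\lfloor m^2/4\rfloor\le m(m-1)/3$ for $m\ge3$, the load on level $i$ is at most $\frac ik+\frac{k-2i}{2k}=\frac12$. If $i<k/2$, there is also a load on level $i+2$, of at most
$$\frac{3(k-2i)\lfloor(i+2)^2/4\rfloor}{2k(k-i)(k-i-1)}.$$
For $i=1$ this equals $\frac3{k(k-1)}$. For $i\ge2$, the AM–GM inequality gives $(k-i)(k-i-1)\ge4(k-2i)\sqrt{i(i-1)}$, so it is at most
$$\frac{3(i+2)^2}{32(2i+1)\sqrt{i(i-1)}}<\frac14.$$
Thus for $k\ge5$ any level receives less than $\frac12+\frac14+\frac14$. For $k=4$, at most one of $t\pm2$ lies in $J$, so level $t$ receives at most $\frac34$.

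**Case B.** Here $j_i=i$. Take $r_i^0=\frac1{ki(k-i)}$ and $r_i^\pm=0$. Then $j_ix_i=\frac{k-i+1}k$ and $(k-j_i)y_i=\frac{i+1}k$. So (R1), (R4) and the sparse part of (R2) follow as in Case A. A companion has load at most $(k-1)/k$. The left side of (R3) is $2\varepsilon b_i(2\ell-k)/k=b_i$.

In Cases C–E we have $I=J$, and we may assume that it is nonempty. For $k=3$, exchanging sides if necessary, we have $J=\{1\}$.

**Case C.** Take $r^0=1/6$ and $r^+=1/24$, so $x=1$, $y=1/2$ and $j=1$. Substitution gives (R1), (R3) and the second alternative of (R4).

Every wedge gadget holds its sparse edge for the same time as a direct gadget does, and every entry of a sparse edge starts a pair of positive rate. So sparse edges outside $F$ have load bounded below 1. Companions have load at most $4/6+4/24$ at level 1, and at most $8/24$ at level 3.

**Short gadgets.** For $\ell\equiv-1\pmod k$ and $i=1$ we need one more gadget. Let $P\in A^{k-2}$, $v\in A$ and $u,b\in B$. The edges $(u,P,b)$ and $(v,P,b)$, entered at coordinate $k-1$ and left at coordinate 1, form a *short gadget* provided that the entry and exit faces are typical. Each edge is held for one step.

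**Case D.** Take $r^0=2/24$ and $r^+=5/24$, so $x=1/2$, $y=1$ and $j=2$. Substitution gives (R1), (R3) and the second alternative of (R4).

We measure loads in units of $1/24$. A level-0 edge outside $F$ has at most four contributing pairs, and so has load at most 16. For an exceptional wedge with sparse edge $f=ab_1b_2$ of level 2, choose the gadget as follows.

1. *Only one face of $f$ is typical.* Kind 0 is standard. For kind $+$, choose the arcs so that each passage holds the lower-level edge for two steps and the higher-level edge for one. The load on $f$ is at most $2\cdot5\cdot2=20$ if $z\in A$, and at most $5\cdot4+2=22$ if $z\in B$.

2. *The faces $ab_1,ab_2$ are typical.* Use the direct gadget through $f$. The load on $f$ is at most 14.

3. *The faces $ab_2,b_1b_2$ are typical* (after renaming $b_1,b_2$ if necessary). Kind 0 is standard and contributes at most 2. Put $\alpha=|N(ab_1)\cap A|/|A|$. The pairs of kind $+$ are $(b_1,a)$, $(a,b_1)$ and $(a,b_2)$. In the last pair the remaining vertex lies in $N(ab_1)\cap A$. So their total rate is at most $5(2+\alpha)$.

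   For each such wedge choose a new uniform $v\in A$. If $vab_1\in H$ and $vb_1$ is typical, use the short gadget $(b_2,a,b_1),(v,a,b_1)$. By (3), this happens with probability $\alpha-o(1)$. Otherwise enter $(b_2,b_1,a)$ at 1 and leave at 2, connect, and then enter $(a,b_1,b_2)$ at 0 and leave at 1. This holds $f$ for two steps in total.

   The load on $f$ is at most $5(2+\alpha)(2-\alpha)+2\le22$. The new port $vb_1$ has density $o(1)$, because $b_1$ is not heavy.

A level-3 edge receives at most $2\cdot5\cdot2=20$.

A level-1 edge $a_1a_2b$ receives at most 8 from kind 0. Kind $+$ contributes only if exactly one of $a_1b,a_2b$ is atypical, say $a_1b$. If $a_1$ is heavy, then rule 3 does not contribute and kind 0 contributes at most 2, so the total is at most $20+2$. If $a_1$ is not heavy, then by (3) kind $+$ under rule 1 contributes $o(1)$, so the total is at most $15+8$.

All these loads are below 24, which proves (R2).

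**Case E with $J=\{2\}$.** Take $r^0=1/15$ and $r^\pm=1/60$, so $x=y=1/2$ and $j=2$. Conditions (R1), (R3), (R4) and the sparse part of (R2) follow as in Case C. Companions have load at most $8/15+12/60$ at level 2, and at most $24/60$ at levels 0 and 4.

**Case E with $J\subseteq\{1,3\}$.** We describe level 1. For level 3, exchange $A$ and $B$. Take $r^0=2/72$ and $r^+=3/72$, so $x=1/3$, $y=7/18$ and $j=3$. Then (R1) and (R3) hold, and $\Lambda_2\le7/9$ gives (R4).

For a level-2 edge $f$, let $M$ be the set of entries whose deletion leaves a typical face. For an exceptional wedge of kind $+$ with sparse edge $f$, use the first applicable rule.

1. If both $B$-entries lie in $M$, use the direct gadget.
2. If $z\in A$ and the $B$-entry of $R$ lies in $M$, use the short gadget through $f$ and the companion, with $z$ first in $P$.
3. If $M$ is a singleton, use the arcs complementary to the standard ones.
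4. Otherwise use the standard gadget.

The holding times of the sparse edge and the companion are $(1,0)$, $(1,1)$, $(5,3)$ and $(3,5)$, respectively.

Each member of $M$ starts one pair of kind 0. It also starts two pairs that serve both level 1 (as kind $+$) and level 3 (as kind $-$). In units of $1/72$, the load on $f$ is therefore bounded as follows.

| $M$ | Load at most |
|---|---|
| one entry | $3(10+10)+2=62$ |
| two entries on the same side | $3(4+12)+4=52$ |
| two entries on opposite sides | $3(10+10)+4=64$ |
| three entries | $3(6+14)+6=66$ |

An edge outside $F$ at level 0 or 4 has at most nine contributing pairs, and so has load at most 54. Under the rules above, the two gadgets of a wedge serving both levels hold its companion for at most six steps together. So a companion has load at most $2\cdot3\cdot6+3\cdot2\cdot3=54$. This proves (R2). ∎

## 8. The gadgets have enough capacity

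Let $m_i$ be the total mass of $\nu_i$. Define its *capacity* by
$$c_i=\int\big(\ell-\text{number of steps the gadget spends outside level }i\big)\,d\nu_i.$$
We need $c_i\ge|H_i|$ with no error term. The next lemma shows that atypical faces supply enough extra gadgets to pay for the errors they cause. Let $Q_i$ be the measure in $V^{k+1}$ of the exceptional wedges for $i$. Note that $Q_i=O(\theta)$.

**Lemma 8.** In the parity case with $I=J$, we have $\sum_iQ_i=\Omega(\eta_1\theta)$.

*Proof.* In this case every level of $R$ is allowed in the wedges of some $i\in J$. For some $r\ge1$, the minimal heavy $r$-tuples have measure at least $2^{-k}\theta$.

Suppose $r\ge2$, and let $z,u$ be two entries of such a tuple. By minimality and (3), at least an $\eta_r/2$ fraction of its extensions are sparse edges $Ruz$ with both $Ru$ and $Rz$ typical. These edges are outside $F$. The main side of $Rz$ is opposite to $u$. For almost every $v$ on that side, $Rvz$ is an edge and, by (3), $Rv$ is typical. This gives the required wedges.

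Suppose $r=1$, and fix a heavy vertex $z$. Let $\chi(S)=1$ if $Sz$ is a sparse edge or a nonedge of non-sparse level, and let $\chi(S)=0$ otherwise. By heaviness and (2), $\operatorname{Var}\chi\ge\eta_1/5$.

For $R\in V^{k-2}$ put $\alpha_R=|N(Rz)\cap A|$ and $\alpha'_R=|N(Rz)\cap B|$. Since $\alpha_R+\alpha'_R\ge1/2$, the function $v\mapsto\chi(Rv)$ is constant outside a set of measure at most
$$2\min(\alpha_R,\alpha'_R)+|\sigma|\le8\alpha_R\alpha'_R+|\sigma|.$$
The Efron–Stein inequality bounds the variance of a function on a product space by the sum of its expected one-coordinate variances. Hence $\int\alpha_R\alpha'_R\,dR=\Omega(\eta_1)$.

Discarding the triples $(R,a,b)$ with $Ra$ or $Rb$ atypical loses only $O(\theta)=o(\eta_1)$. The others form wedges with $z$, and these are exceptional because $z$ is heavy. Now integrate over $z$. ∎

**Lemma 9.** For any constant $C$, the measures $\nu_i$ can be adjusted so that $c_i\ge|H_i|+C\theta$ for all $i\in J$. Their total load remains at most 1 on $F$ and at most $1-\Omega(1)$ elsewhere, and their ports still have density $o(1)$.

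*Proof.* For sparse $t$ put $D_t=|F_t|-2\varepsilon b_t$. Also put
$$\Delta=|\sigma|+\theta+\sum_t|D_t|=o(1),\qquad m_i^0=2\varepsilon(b_{i-1}x_i+b_{i+1}y_i).$$

*All deficits are $O(\Delta)$.* Any two neighbourhoods intersect in measure at least $2\varepsilon$. So the wedges with $R$ of level $l$ have measure at least $2\varepsilon\big(2^{-k}\binom{k-2}l-O(\Delta)\big)$.

Weight all wedges for $i$ by $2k(k-1)$ times their rate. By (4), their total weight is at least $m_i^0-O(\varepsilon\Delta)$. Also by (4), the non-exceptional ones have weight at most $(1+2|\sigma|)(x_i|F_{i-1}|+y_i|F_{i+1}|)$. Therefore
$$m_i-m_i^0\ge\beta Q_i-O(\varepsilon\Delta).\tag{5}$$
Next, $c_i\ge\ell m_i-j_ix_i|F_{i-1}|-(k-j_i)y_i|F_{i+1}|-O(\theta)$, and $|H_i|\le b_i+O(|\sigma|)$. By (R3), the *surplus* $s_i=c_i-|H_i|-C\theta$ satisfies
$$s_i\ge\ell(m_i-m_i^0)-O(\Delta)\ge-O(\Delta).\tag{6}$$

The same count of wedges shows the following.

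> $(\dagger)$ Raising the rate $r_i^\pm$ of an available kind by $s$ raises $c_i$ by $\Omega(s)$. It raises all loads by $O(s)$, and within $F$ it affects only $F_{i\pm1}$.

*Each run can be given a large surplus.* Fix a large constant $M$. We arrange that every run contains a level with surplus at least $M\Delta$. Under the first alternative of (R4), this follows from $(\dagger)$ with $s=O(\Delta)$.

Under the second alternative there is just one run. Put $\Gamma=\sum_i(m_i-m_i^0)$. By (5) and Lemma 8,
$$\Gamma\ge\Omega(\eta_1\theta)-O(\varepsilon\Delta).\tag{7}$$
Every neighbourhood has measure at least $\varepsilon+\sigma$ in $A$ and at least $\varepsilon-\sigma$ in $B$. Put $\sigma_0=\sigma$, $\sigma_k=-\sigma$, and $\sigma_t=|\sigma|$ otherwise. Counting level-$t$ edges from their faces gives
$$D_t=2b_t\sigma_t+D'_t,\qquad\text{where }D'_t\ge-O(\theta)-o(|\sigma|).$$
Counting only direct gadgets gives $\Gamma\ge\sum_t(x_{t+1}+y_{t-1})D_t$, and all these coefficients are positive. By (R4), $\sum_t\omega_t\sigma_t=\Omega(|\sigma|)$. It follows that
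$$\Gamma\ge\Omega\Big(|\sigma|+\sum_t|D'_t|\Big)-O(\theta)\ge\Omega(\Delta)-O(\theta).\tag{8}$$
Since $\varepsilon=o(\eta_1)$, (7) and (8) imply $\Gamma\ge\Omega(\eta_1\Delta)$. As $\ell\eta_1\to\infty$, (6) gives a level with surplus at least $M\Delta$.

*Sharing the surplus.* Suppose level $i$ has surplus at least $s$, where $0\le s=O(\Delta)$. Multiply $\nu_i$ by $1-s/4$. Its surplus stays nonnegative, and the load on $F_{i\pm1}$ drops by $\Omega(s)$. By $(\dagger)$ and (6), a neighbour $i\pm2$ in the run can use this room to reach surplus $\Omega(s)-O(\Delta)$.

Continue outwards along the run. There are fewer than $k$ stages, so for large $M$ all surpluses become nonnegative. Loads outside $F$ change by $o(1)$. ∎

## 9. Completing the proof

We now assign a random tour to every host $e$.

1. **$e\in K_i$ with $i\in J$.** Draw a gadget from $\nu_i/m_i$, and reorder $e$ into its entry box. Connect $e$ to the gadget, and the gadget to $\rho e$.

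2. **$e\in K_i$ with $i\in I\setminus J$.** Here $k/d$ divides $i$, so some box of level $i$ is $\rho$-invariant. Reorder $e$ into it and connect $e$ to $\rho e$.

3. **$e\in F$.** Suppose $e'$ arises from $e$ by transposing coordinates $p,q$. The port $e^p$ has the same box as $(e')^p$ if the two entries are on the same side, and the same box as $(e')^q$ otherwise. So connections realise all transpositions, and hence $\rho$. This tour uses no sparse edge other than orderings of $e$.

4. **All other $e$.** Condition the exploration on the event in Lemma 6, and stop at its first edge $e'$ that is in $K$ or is $\gamma$-flexible. If $e'\in K$, take a tour of $e'$ as above. Otherwise realise $\rho$ at $e'$ by boundedly many swaps, each with $z$ uniform in a set of measure at least $\gamma$. This is possible because the transpositions along a connected graph generate the symmetric group. In both cases insert a detour from $e'$ to $e$ and back along the exploration.

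All these tours have length at most a constant $L$. Pad each at its host, and take $\lambda$ from (1). For $i\in J$, let $X_i$ be the total mass of the walks that use a gadget for $i$.

In rule 4, the edge visited just before entering $K_i$ has level $i$ or $i\pm1$ and lies outside $K\cup F$. It therefore has an atypical face. Since explorations preserve the uniform measure on $H'$ and $\lambda=O(1/\ell)$, we obtain
$$X_i\le\int_{K_i}\lambda+C\theta/\ell,\tag{9}$$
for a constant $C$ independent of the adjustment in Lemma 9. Use the measures given by that lemma for this $C$.

**Edges outside $F$.** By (1), (9) and Lemma 9,
$$X_i\le\frac{|H_i|+C\theta}{\ell-L}\le\frac{c_i}{\ell-L}\le(1+o(1))m_i.$$
So the gadgets put load at most $1-\Omega(1)$ on every edge outside $F$. Connections add $o(1)$ by Lemma 5. Explorations and swaps add $O(1/\ell)$, because $\gamma$ is constant. Occurrences of hosts add nothing where $\lambda=0$.

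Since $T\lambda\ge1$, it follows that $\lambda>0$ outside $F$. By (1), $T\lambda=1$ there.

**Edges in $F$.** A walk hosted in $K_i$, with $i\in J$, spends an expected $c_i/m_i$ steps at level $i$. Hence
$$|H_i|=\int_{H_i}T\lambda\ge\frac{c_i}{m_i}\int_{K_i}\lambda.$$
Using (9) and $c_i\le\ell m_i$, we get
$$X_i\le\frac{m_i}{c_i}\big(|H_i|+C\theta\big)\le m_i.$$
An edge of $F$ with $\lambda=0$ receives load only from gadgets, so its load is at most 1. By (1), $T\lambda=1$ on $F$ as well.

Thus $H$ is $\ell$-decomposable for large $\ell$, contrary to the choice of the sequence. Together with Lemma 4 and Section 2, this proves Theorems 2 and 3. ∎
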